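\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=red]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}
\def\mA{{\mathbb A}}
\def\mC{{\mathbb C}}
\def\mE{{\mathbb E}}
\def\mR{{\mathbb R}}
\def\cB{{\mathcal B}}
\def\cG{{\mathcal G}}
\def\cK{{\mathcal K}}
\def\cL{{\mathcal L}}
\def\cN{{\mathcal N}}
\def\cS{{\mathcal S}}
\def\cT{{\mathcal T}}
\def\cW{{\mathcal W}}
\def\cX{{\mathcal X}}
\def\sD{{\mathscr D}}
\def\one{{\mathbf 1}}
\def\dif{{\mathrm d}}
\DeclareMathOperator{\Lip}{Lip}
\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Cov}{Cov}

\begin{document}

\title[Moment Lyapunov exponents of a stochastic delay equation]
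{Exact moment Lyapunov exponents for the scalar linear stochastic delay equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{34K50, 37H15, 60F10, 82B23}
\keywords{Stochastic delay equation; moment Lyapunov exponent; moment stability; Bethe equations; large deviations}

\begin{abstract}
We determine the growth rates of the moments of solutions to
$\dif x(t)=(ax(t)+bx(t-\tau))\dif t+\sigma x(t)\dif W_t$.
For every even $n$ and either sign of $b$, the $n$-th moment Lyapunov exponent is the largest real part of $z_1+\dots+z_n$ over the solutions of an explicit system of $n$ Bethe equations. This gives necessary and sufficient conditions for moment stability beyond the mean square. For $b>0$ we obtain the exponents of all real orders from a closed equation for one function of one variable. As a consequence, we identify the large deviation rate function and the asymptotic variance of $\log x(t)$. No smallness of the noise or of the delay is assumed.
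\end{abstract}

\maketitle

\section{Introduction}

Let $a,b\in\mR$ and $\sigma,\tau>0$. Consider the linear stochastic delay equation
\begin{equation}\label{sdde}
\left\{\begin{aligned}
&\dif x(t)=\big(ax(t)+bx(t-\tau)\big)\dif t+\sigma x(t)\dif W_t,&&t>0,\\
&x(t)=\varphi(t),&&t\in[-\tau,0],
\end{aligned}\right.
\end{equation}
where $W$ is a standard Brownian motion, the integral is taken in It\^o's sense, and $\varphi$ is a real continuous function. This is the simplest model of delayed feedback with a fluctuating rate. The case $b<0$ describes a delayed restoring force, while $b>0$ arises when a population model with a maturation delay is linearized at extinction, see e.g. \cite{LM,MN,BS}. For $p>0$, the growth of the $p$-th moment of the solution $x=x^\varphi$ is measured by the moment Lyapunov exponent
\begin{equation}\label{gp}
g(p):=\sup_{\varphi}\,\limsup_{t\to\infty}\frac1t\log\mE|x^\varphi(t)|^p .
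\end{equation}
The equation is exponentially stable in $p$-th moment when $g(p)<0$. Already without delay, the stability region depends on $p$, and the function $g$ links moment stability with the behavior of sample paths, see \cite{Ar}. The problem is to find $g(p)$ in terms of the parameters.

\vspace{1mm}
The mean $\mE x(t)$ solves a deterministic equation, whose characteristic equation $z=a+be^{-\tau z}$ was analyzed by Hayes \cite{Ha}. In the presence of noise, Lyapunov functionals and Razumikhin arguments give sufficient conditions for moment stability \cite{MN,Ma}, and Mohammed and Scheutzow \cite{MS} obtained upper bounds on the almost sure growth rate. Sharp conditions are known in mean square. Lei and Mackey \cite{LM} used Laplace transforms, Appleby, Mao and Riedle \cite{AMR} used a renewal equation, and Appleby and Tai \cite{AT} recently treated systems; see also \cite{WLL}. These results rest on It\^o's isometry, which closes the equation for the second moment. We know of no exact determination of $g(p)$ for any $p>2$, or for non-integer $p$, when $b\ne0$.

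\vspace{1mm}
In this paper, we first find the characteristic equation of the $n$-th moment for every integer $n$, see {\bf Theorem \ref{main1}}. It is a system of $n$ equations in $n$ complex unknowns, and it decides stability in every even moment for all values of the parameters. Behind it lies the following observation. The pieces $x(m\tau+\cdot)$, $m=0,1,\dots$, satisfy the equations of the O'Connell--Yor polymer \cite{OY}, with the end of each row glued to the start of the next. The moments of that polymer in the plane are exactly solvable \cite{BC}, and we show that solvability survives the gluing. The argument uses the coordinate Bethe ansatz of Lieb and Liniger \cite{LL}, which Kardar \cite{Kar} applied to polymers. For $b<0$ there is no positivity to single out the leading eigenfunction, so we have to prove that the ansatz misses no eigenvalue and creates no spurious one.

\vspace{1mm}
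Integer moments do not by themselves determine $g$ at other orders. For the stochastic heat equation on a circle, Brunet and Derrida \cite{BD} passed from integer to real orders by a non-rigorous replica argument; see \cite{DL} for a recent development. Our second result, {\bf Theorem \ref{main2}}, determines $g(p)$ for all real $p$ when $b>0$, and its proof does not use replicas. We embed the transition operator in a commuting family of positive operators, in the spirit of Baxter's $Q$-operator \cite{Ba,KSS}, and show that their common eigenvalue satisfies a closed quadratic equation. The normal and large deviations of $\log x(t)$ follow, see {\bf Corollary \ref{cor}}.

\vspace{1mm}
Section 2 contains the statements. Section 3 reduces both problems to eigenvalue problems. Theorem \ref{main1} is proved in Section 4, and Theorem \ref{main2} and its corollary in Section 5.

\vspace{1mm}
{\bf Notations.} We write $\one=(1,\dots,1)$ and $\partial_i=\partial/\partial t_i$. For $t\in\mR^n$ and $s\in\mR$, the vector $t\wedge s$ has coordinates $\min(t_i,s)$. The Lipschitz constant of a function $F$ is $\Lip F$, and $\osc F:=\sup|F(X)-F(X')|$. Smoothness on a closed convex set is meant up to the boundary. The letters $C$ and $L$ denote constants which may change from line to line.

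\section{Assumptions and main results}

Throughout, $a\in\mR$, $b\neq0$ and $\sigma,\tau>0$, and the initial data are deterministic. For $z\in\mC^n$ put $Q(\zeta):=\prod_{j=1}^n(\zeta-z_j)$. We call $z$ a \emph{characteristic $n$-tuple} if
\begin{equation}\label{TQ}
\zeta\longmapsto\frac{(\zeta-a)\,Q(\zeta-\sigma^2)+be^{-\tau\zeta}\,Q(\zeta+\sigma^2)}{Q(\zeta)}\quad\text{is an entire function.}
\end{equation}
When the $z_j$ are distinct, this is the system of Bethe equations
\begin{equation}\label{bethe}
(z_j-a)\prod_{i\ne j}(z_j-z_i-\sigma^2)=be^{-\tau z_j}\prod_{i\ne j}(z_j-z_i+\sigma^2),\qquad 1\le j\le n.
\end{equation}

\begin{theorem}[Integer orders]\label{main1}
Let $n\ge1$ be an integer.

\vspace{1mm}
\noindent (i) If $n$ is even, or if $b>0$, then
\begin{equation}\label{gn}
g(n)=\max\big\{\re(z_1+\dots+z_n):\ z\text{ is a characteristic $n$-tuple}\big\}.
\end{equation}

\noindent (ii) If $b>0$, then \eqref{bethe} has exactly one real solution with $z_1>a$ and $z_{j+1}-z_j>\sigma^2$ for $1\le j<n$. For this solution, $g(n)=z_1+\dots+z_n$.
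\end{theorem}

\begin{remark}
(i) For $n=1$, \eqref{bethe} is Hayes' equation. For even $n$, equation \eqref{sdde} is exponentially stable in $n$-th moment if and only if $\re\sum_jz_j<0$ for every characteristic $n$-tuple.

\vspace{1mm}
(ii) The solution in part (ii) is obtained by minimizing the strictly convex function \eqref{YY} of $n$ real variables.
\end{remark}

We turn to real orders, and assume $b>0$. Let $B$ be a standard Brownian motion, and set
$$
T:=\sigma^2\tau,\qquad\beta:=\frac{b}{\sigma^2}\,e^{(\sigma^2/2-a)\tau},\qquad
k_0(c):=\mE\exp\big(-ce^{-B_T}\big),\quad c\ge0 .
$$
For $c,\ell\ge0$, let $0\le c_-\le\beta\le c_+$ be determined by
\begin{equation}\label{cpm}
c_++c_-=\beta+c+\ell,\qquad c_+c_-=\beta c .
\end{equation}
If $F(\ell)=\int e^{-\ell\xi}\mu(\dif\xi)$ for a finite positive measure $\mu$ on $(0,\infty)$, we write
$$
\sD^pF:=\int\xi^p\,\mu(\dif\xi),\qquad p\in\mR.
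$$
This is the fractional derivative $(-\dif/\dif\ell)^pF$ at $\ell=0$. Finally, $\cK$ denotes the Banach space of functions on $[0,\infty)$ with finite norm $\Lip k+\sup_c(1+c)|k(c)|$.

\begin{theorem}[Real orders]\label{main2}
Let $b>0$. There is exactly one real analytic map $\mR\ni p\mapsto k_p\in\cK$ with the following properties. Each $k_p$ is strictly positive, and for each $c\ge0$ the function $\ell\mapsto k_p(c_+)k_p(c_-)$ is the Laplace transform of a finite positive measure on $(0,\infty)$ and satisfies
\begin{equation}\label{closed}
\sD^p\big[k_p(c_+)k_p(c_-)\big]=k_p(\beta)\,k_0(c).
\end{equation}
For every $p\in\mR$ and every $\varphi\ge0$ with $\varphi\not\equiv0$,
\begin{equation}\label{greal}
\lim_{t\to\infty}\frac1t\log\mE\big[x^\varphi(t)^p\big]=p\Big(a-\frac{\sigma^2}2\Big)+\frac1\tau\log k_p(0).
\end{equation}
\end{theorem}

Since $|x^\varphi|\le x^{|\varphi|}$ when $b>0$, the limit \eqref{greal} equals \eqref{gp} for $p>0$. We denote it by $g(p)$ for all real $p$.

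Let $\mE_*$ refer to two independent paths $U,V$ on $[0,T]$, each having density $\exp(-\beta e^{-B_T})/k_0(\beta)$ with respect to Wiener measure, and put
$$
Y:=e^{V_T}+\beta\int_0^Te^{V_s-U_s}\dif s .
$$

\begin{corollary}[Normal and large deviations]\label{cor}
Let $b>0$, $\varphi\ge0$ and $\varphi\not\equiv0$. Then $t^{-1}\log x(t)$ satisfies a large deviation principle with speed $t$ and rate function $I(y)=\sup_p(py-g(p))$. Moreover, $t^{-1/2}(\log x(t)-g'(0)t)$ converges in law to a centered Gaussian variable of variance $g''(0)$, where
\begin{equation}\label{cum}
g'(0)=a-\frac{\sigma^2}2+\frac{\mE_*V_T}\tau,\qquad
g''(0)=\frac{2\Cov_*(V_T,\log Y)-\Var_*V_T}\tau .
\end{equation}
\end{corollary}

\begin{remark}
(i) Equation \eqref{closed} can be solved recursively. Formula \eqref{rec} below expresses every Taylor coefficient of $k_p$ at $p=0$ through finitely many integrals of $k_0$. The Taylor series converges near $0$ and determines $g$ on $\mR$ by analytic continuation. Uniqueness is asserted for the analytic family, not for each $p$ separately.

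\vspace{1mm}
(ii) For $b<0$, we do not determine $g(p)$ when $p$ is not an even integer.
\end{remark}

\section{Preliminaries}

For any $\tilde a\in\mR$, the process $\tilde x(t):=e^{(\tilde a-a/\sigma^2)t}x(t/\sigma^2)$ solves \eqref{sdde} with parameters
\begin{equation}\label{scale}
\tilde a,\qquad\tilde b=b\sigma^{-2}e^{(\tilde a\sigma^2-a)\tau},\qquad\tilde\sigma=1,\qquad\tilde\tau=\sigma^2\tau,
\end{equation}
and $g(p)=p(a-\tilde a\sigma^2)+\sigma^2\tilde g(p)$. Characteristic tuples correspond under $z_j=a+\sigma^2(\tilde z_j-\tilde a)$. It therefore suffices to prove Theorem \ref{main1} for $(a,\sigma)=(0,1)$, and the other results for $(a,\sigma)=(\frac12,1)$. In the second case $\beta=b$ and $T=\tau$.

\subsection{Moment equations}
In this subsection $(a,\sigma)=(0,1)$ and $n$ is fixed. Put
$$
\mA:=\{t\in\mR^n:\ t_1\ge\dots\ge t_n\ge t_1-\tau\},\qquad\mA_0:=\mA\cap[-\tau,0]^n,
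$$
and, for a function $u$ on $\mA$,
$$
(\omega u)(t):=u(t_2,\dots,t_n,t_1-\tau).
$$
By It\^o's formula, $u(t)=\mE\prod_ix(t_i)$ satisfies, for $1\le m\le n$,
\begin{equation}\label{mom}
\frac{\dif}{\dif s}u(s,\dots,s,t_{m+1},\dots,t_n)=\Big(\frac{m(m-1)}2u+mb\,\omega u\Big)(s,\dots,s,t_{m+1},\dots,t_n),
\end{equation}
as long as $s\ge0$ and the argument lies in $\mA$.

\begin{lemma}\label{transfer}
Every $u_0\in C(\mA_0;\mC)$ extends uniquely to a continuous solution $u$ of \eqref{mom} on $\mA\cap\{t_n\ge-\tau\}$. The operator $\cT u_0:=u(\cdot+\tau\one)|_{\mA_0}$ is bounded from $C^k(\mA_0)$ to $C^{k+1}(\mA_0)$ for every $k\ge0$. In particular, it is compact on $C(\mA_0)$. It preserves positivity if $b>0$.
\end{lemma}

\begin{proof}
Integrating \eqref{mom} along $s\mapsto t\wedge s$, $0\le s\le t_1$, and using Gronwall's lemma, we get $\sup_{t_1\le s}|u(t)|\le e^{Cs}\sup|u_0|$ for $s\ge0$. This proves uniqueness. By the Stone--Weierstrass theorem, the functions $\varphi^{\otimes n}(t)=\prod_i\varphi(t_i)$ with real $\varphi$ span a dense subspace of $C(\mA_0;\mC)$. For these data the moments of $x^\varphi$ provide a solution, so the same bound gives existence in general.

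Let $G(s,t):=\exp(W_t-W_s-\frac12(t-s))$. For $0\le t\le\tau$,
$$
x(t)=G(0,t)\varphi(0)+b\int_0^tG(s,t)\varphi(s-\tau)\dif s .
$$
Hence, for $t\in\mA_0+\tau\one$,
$$
u(t)=\sum_{I\subseteq\{1,\dots,n\}}b^{|I|}\int_{\prod_{i\in I}[0,t_i]}
\exp\Big(\sum_{i<j}\big|[s_i,t_i]\cap[s_j,t_j]\big|\Big)\,u_0(s^*)\prod_{i\in I}\dif s_i .
$$
Here $s_i^*=s_i-\tau$ for $i\in I$, $s_i=s_i^*=0$ for $i\notin I$, and $u_0$ is extended symmetrically. The formula holds for $u_0=\varphi^{\otimes n}$, and so for all $u_0$. It shows the positivity.

Split each integral according to the relative order of the $s_i$ and the $t_j$. Each piece is the exponential of a linear form in $t$, times the integral of a $C^k$ function of $s$ over a product of simplices whose endpoints are among $0,t_1,\dots,t_n$. The first derivatives of such an integral are sums of integrals of the same function over faces. After an affine change of variables to fixed simplices, all these integrals are seen to be $C^k$ in $t$, with norm at most $C\|u_0\|_{C^k}$.
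\end{proof}

\begin{lemma}\label{radius}
If $n$ is even or $b>0$, the spectral radius $r$ of $\cT$ is positive, and $g(n)=\tau^{-1}\log r$.
\end{lemma}

\begin{proof}
We have $\mE[x(s)^n]=u(s\one)$. For even $n$ this gives $g(n)\le\tau^{-1}\log r$. For $b>0$ the same follows from $|x^\varphi|\le x^{|\varphi|}$. If $\zeta=be^{-\tau\zeta}$ and $\varphi(s)=\re e^{\zeta s}$, then $\mE x(s)=\re e^{\zeta s}$. Thus $g(n)>-\infty$ by Jensen's inequality, and $r>0$.

By compactness, the adjoint of $\cT$ has an eigenvector $\pi$ whose eigenvalue has modulus $r$. Choose a real $\varphi$ with $\pi(\varphi^{\otimes n})\ne0$. Then $\sup|\cT^m\varphi^{\otimes n}|\ge r^m/C$. Since $|\mE\prod_ix(t_i)|\le\max_i\mE|x(t_i)|^n$, we obtain $g(n)\ge\tau^{-1}\log r$.
\end{proof}

\subsection{Multiplicative Poisson equation}
In this subsection $(a,\sigma)=(\frac12,1)$ and $b>0$. Let $\cX:=\mR\times L^1(0,\tau)$, with norm $|X|:=|v|+\int|f|$ for $X=(v,f)$. Let $\cX_+$ be its positive cone, $\Sigma:=\{X\in\cX_+:|X|=1\}$, $\widehat X:=X/|X|$ and $\delta:=(1,0)$. A continuous function $f$ on $[0,\tau]$ is identified with $(f(\tau),f)\in\cX$. For $c\ge0$ and a continuous path $B$ with $B_0=0$, define
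\begin{equation}\label{R}
(R^B_cX)(s):=e^{B_s}\Big(v+b\int_0^se^{-B_y}f(y)\dif y+c\int_s^\tau e^{-B_y}f(y)\dif y\Big),\quad 0\le s\le\tau.
\end{equation}
The segments $X_m:=x((m-1)\tau+\cdot)$ satisfy $X_{m+1}=R_0^BX_m$ with $B=W_{m\tau+\cdot}-W_{m\tau}$. The operators with $c>0$ will be used in Section 5.

Write $\|B\|$ for the supremum norm. For all $X\in\cX$ we have $\|R_c^BX\|\le(1+b+c)e^{2\|B\|}|X|$. For $X\in\cX_+$ we also have
\begin{equation}\label{Rlow}
(R_c^BX)(\tau)\ge(1\wedge b)e^{-2\|B\|}|X|,\qquad \inf R_c^BX\ge e^{-\|B\|}v.
\end{equation}
Consequently $X_{2m}=\Pi_mX_0$, where $\Pi_m:=M_m\cdots M_1$ and the $M_j$ are i.i.d.\ positive operators with
\begin{equation}\label{kappa}
\|M_jX\|\le\kappa_j|X|\quad(X\in\cX),\qquad\inf M_jX\ge\kappa_j^{-1}|X|\quad(X\in\cX_+).
\end{equation}
Here $\kappa_j\ge2$ is a function of the noise in the $j$-th block and has moments of all orders.

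For $p\in\mC$, we identify a function $F$ on $\Sigma$ with its $p$-homogeneous extension $|X|^pF(\widehat X)$, and put
$$
\cL_pF(X):=\mE F(M_1X)=\mE\big[|M_1X|^pF(\widehat{M_1X})\big].
$$
By \eqref{kappa}, the maps $X\mapsto\log|M_1X|$ and $X\mapsto\widehat{M_1X}$ have Lipschitz constant at most $2\kappa_1^2$ on $\Sigma$. So $\cL_p$ is an entire family of bounded operators on the space $\Lip(\Sigma)$ of bounded Lipschitz functions. The equation $\cL_p\psi=\rho\psi$ is the multiplicative Poisson equation in the terminology of \cite{KM}. We solve it by adapting the contraction method for products of positive random matrices, cf.\ \cite{He}.

\begin{lemma}\label{PF}
For real $p$, the operator $\cL_p$ has an algebraically simple eigenvalue $\rho_p>0$, and the rest of its spectrum lies in a disc of smaller radius centered at $0$. The eigenfunction $\psi_p$ with $\psi_p(\delta)=1$ satisfies $\inf_\Sigma\psi_p>0$. The map $p\mapsto(\rho_p,\psi_p)\in\mR\times\Lip(\Sigma)$ is real analytic. The limit in \eqref{greal} exists and equals $(2\tau)^{-1}\log\rho_p$.
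\end{lemma}

\begin{proof}
{\bf Step 1.} Suppose that $\alpha Z\le Z'\le\alpha'Z$ with $Z\in\cX_+\setminus\{0\}$. The elements $Z_1=Z'-\alpha Z$ and $Z_2=\alpha'Z-Z'$ of $\cX_+$ satisfy
$$
|Z_1|+|Z_2|=(\alpha'-\alpha)|Z|,\qquad M_jZ_i\ge\kappa_j^{-2}\frac{|Z_i|}{|Z|}M_jZ .
$$
So $M_jZ'/M_jZ$ takes values in a subinterval of $[\alpha,\alpha']$ of length $(1-\kappa_j^{-2})(\alpha'-\alpha)$.

Let $X,X'\in\Sigma$ and $d:=|X-X'|$. By \eqref{kappa}, the ratio $M_1X'/M_1X$ lies in $[\kappa_1^{-2},\kappa_1^2]$ and within $\kappa_1^2d$ of $1$. With $\Theta_m:=\prod_{j=2}^m(1-\kappa_j^{-2})$, we conclude that
\begin{equation}\label{contr}
\begin{gathered}
\big|\widehat{\Pi_mX}-\widehat{\Pi_mX'}\big|\le2\kappa_1^4\Theta_m\,d,\\
\kappa_1^{-L}\le\frac{|\Pi_mX'|^p}{|\Pi_mX|^p}\le\kappa_1^L,\qquad
\Big|\frac{|\Pi_mX'|^p}{|\Pi_mX|^p}-1\Big|\le C\kappa_1^Ld .
\end{gathered}
\end{equation}

\noindent{\bf Step 2.} Let $j\le m$, and let $\cG_j$ be generated by all blocks except the $j$-th. By \eqref{kappa}, $|\Pi_mX|$ is within a factor $\kappa_j$ of a $\cG_j$-measurable variable. Hence, for every function $h\ge0$ of the $j$-th block,
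$$
\frac{\mE[h\kappa_j^{-|p|}]}{\mE[\kappa_j^{|p|}]}\le
\frac{\mE[h\,|\Pi_mX|^p\mid\cG_j]}{\mE[|\Pi_mX|^p\mid\cG_j]}\le
\frac{\mE[h\kappa_j^{|p|}]}{\mE[\kappa_j^{-|p|}]} .
$$
Apply this with $h=\kappa_1^{\pm L}$, and successively with $h=\kappa_j^{-2}$ for $j=2,\dots,m$. Writing $\Phi_m(X):=\mE|\Pi_mX|^p$, we find $\theta<1$ such that
\begin{equation}\label{resample}
\mE\big[\kappa_1^{\pm L}|\Pi_mX|^p\big]\asymp\Phi_m(X),\qquad
\mE\big[\kappa_1^L\Theta_m|\Pi_mX|^p\big]\le C\theta^m\Phi_m(X),
\end{equation}
where $\asymp$ means equality up to factors bounded above and below uniformly in $m$ and $X$.

By \eqref{contr} and \eqref{resample}, $\Phi_m\asymp\Phi_m(\delta)$ on $\Sigma$ and $\Lip\Phi_m\le C\Phi_m(\delta)$. Thus $\Phi_{m+m'}(\delta)\asymp\Phi_m(\delta)\Phi_{m'}(\delta)$, and Fekete's lemma gives $\Phi_m\asymp\rho^m$ for some $\rho>0$. The Ces\`aro means of $\rho^{-m}\Phi_m=\rho^{-m}\cL_p^m1$ are therefore equi-Lipschitz and bounded above and below. As $\Sigma$ is separable, a subsequence converges pointwise. Its limit $\psi$ satisfies $\cL_p\psi=\rho\psi$ by dominated convergence.

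\vspace{1mm}
\noindent{\bf Step 3.} Put $PF:=\cL_p(\psi F)/(\rho\psi)$ on $\Sigma$. Then
$$
P^mF(X)=\mE\big[\Xi_m(X)F(\widehat{\Pi_mX})\big],\qquad
\Xi_m(X):=\frac{\psi(\Pi_mX)}{\rho^m\psi(X)},\qquad\mE\,\Xi_m(X)=1 .
$$
By \eqref{contr} and \eqref{resample}, $\mE|\Xi_m(X)-\Xi_m(X')|\le Cd$ and $\mE[\Xi_m(X)\wedge\Xi_m(X')]\ge\varepsilon$, with $\varepsilon>0$ independent of $m,X,X'$. The same estimates then give
\begin{align*}
\osc P^mF&\le(1-\varepsilon)\osc F+C\theta^m\Lip F,\\
\Lip P^mF&\le C\osc F+C\theta^m\Lip F .
\end{align*}
For large $m$, the operator $P^m$ is thus a strict contraction of $\Lip(\Sigma)$ modulo constants, in the norm $\osc F+\frac{\varepsilon}{2C}\Lip F$. This proves the spectral assertions. Analyticity follows because an isolated simple eigenvalue of a holomorphic family of bounded operators, and its spectral projection, are holomorphic \cite[Chapter VII, \S1.3]{Ka}.

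Finally, by \eqref{Rlow} and \eqref{kappa}, for $t\in[(2m+1)\tau,(2m+3)\tau]$ we have
\begin{equation}\label{interp}
\big|\log x(t)-\log|X_{2m}|\big|\le\log\kappa',
\end{equation}
where $\kappa'$ is independent of $X_{2m}$, has all moments, and has a law independent of $m$. Hence $\mE[x(t)^p]\asymp\rho^m|X_0|^p$.
\end{proof}

\section{Moments of integer order}

Here $(a,\sigma)=(0,1)$. By Lemma \ref{radius}, we have to find the nonzero eigenvalues of $\cT$.

For $\Lambda\ne0$, let $\cS_\Lambda$ be the space of continuous functions on $\mA$ which solve \eqref{mom} for all real $s$ and satisfy $u(t+\tau\one)=\Lambda u(t)$. By Lemma \ref{transfer}, restriction to $\mA_0$ identifies $\cS_\Lambda$ with $\ker(\cT-\Lambda)$, which is a finite-dimensional subspace of $C^\infty(\mA_0)$. The translations $u\mapsto u(\cdot+s\one)$ form a continuous group on $\cS_\Lambda$, say $e^{sH}$. Since $u(t)=(e^{t_1H}u)(t-t_1\one)$ and $t-t_1\one\in\mA_0$, we get $\cS_\Lambda\subset C^\infty(\mA)$.

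\subsection{Commuting differential operators}
For $1\le i<n$, put
$$
D_i:=\partial_{i+1}-\partial_i-1,\qquad\cW_i:=\mA\cap\{t_i=t_{i+1}\}.
$$
Note that $\partial_{i+1}\omega=\omega\partial_i$ and $\partial_1\omega=\omega\partial_n$. We first rewrite \eqref{mom} as a boundary value problem.

\begin{lemma}\label{walls}
For $u\in C^\infty(\mA)$, the following are equivalent:

\noindent(a) $u$ solves \eqref{mom} for all real $s$;

\noindent(b) $\partial_1u=b\,\omega u$, and $D_iu=0$ on $\{t_1=\dots=t_{i+1}\}$ for each $i<n$;

\noindent(c) $\partial_1u=b\,\omega u$, and $D_iu=0$ on $\cW_i$ for each $i<n$.
\end{lemma}

\begin{proof}
The case $m=1$ of \eqref{mom} is $\partial_1u=b\,\omega u$. The equivalence of (a) and (b) then follows, by induction on $m$, from
\begin{equation}\label{sumD}
\partial_1+\dots+\partial_m=m\partial_1+\frac{m(m-1)}2+\sum_{j<m}(m-j)D_j .
\end{equation}
Clearly (c) implies (b). Assume (b). We prove by induction on $i$ that $v:=D_iu$ vanishes on $\cW_i$. For $i=1$ this is part of (b). For $i\ge2$, the induction hypothesis gives $\partial_1v=b\,\omega D_{i-1}u=0$ on $\cW_i$. It also gives $D_jv=0$ on $\cW_j$ for $j\le i-2$, since $\partial_i$ and $\partial_{i+1}$ are tangent to $\cW_j$.

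Fix $t\in\cW_i$. For $t_i<s\le t_1$, the point $t\wedge s$ lies in $\cW_i$, and the number $m$ of its coordinates equal to $s$ is at most $i-1$. By \eqref{sumD}, $\frac{\dif}{\dif s}v(t\wedge s)=\frac12m(m-1)v(t\wedge s)$ except at finitely many $s$. Since $v(t\wedge t_i)=0$ by (b), we get $v(t)=0$.
\end{proof}

The next lemma is the reason why no eigenvalue escapes the Bethe ansatz.

\begin{lemma}\label{commute}
If $h$ is a symmetric polynomial, then $h(\partial_1,\dots,\partial_n)$ maps $\cS_\Lambda$ into itself.
\end{lemma}

\begin{proof}
Such an operator commutes with $\omega$ and with translations, so only the boundary conditions need to be checked. We may assume $n\ge2$. We begin with $\Delta=\sum_j\partial_j^2$.

Let $u\in\cS_\Lambda$ and $w_i:=\partial_i\partial_{i+1}D_iu$. Call an operator tangential to $\cW_i$ if it is a polynomial in $\partial_i+\partial_{i+1}$ and the $\partial_j$, $j\ne i,i+1$. As $\Delta+2\partial_i\partial_{i+1}$ is tangential,
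\begin{equation}\label{Dw}
D_i\Delta u=-2w_i\quad\text{on }\cW_i .
\end{equation}
From $\partial_1u=b\,\omega u$ we get $\partial_1\partial_2u=b^2\omega^2u$. Hence $w_1=b^2\omega^2D_{n-1}u=0$ on $\cW_1$.

For $2\le i<n$, consider
$$
w:=D_{i-1}\,(\partial_{i+1}-\partial_{i-1}-1)\,D_i\,u .
$$
The product of the last two operators is $\partial_{i-1}\partial_i$ plus an operator tangential to $\cW_{i-1}$. So $w=w_{i-1}$ on $\cW_{i-1}$. The product of the first two is $\partial_i\partial_{i+1}$ plus an operator tangential to $\cW_i$. So $w=w_i$ on $\cW_i$. It follows that
$$
w_i=w_{i-1}=\dots=w_1=0\quad\text{on }\{t_1=\dots=t_{i+1}\}.
$$
By \eqref{Dw}, $\Delta u$ satisfies condition (b) of Lemma \ref{walls}. Thus $\Delta u\in\cS_\Lambda$.

Iterating and using condition (c), we obtain $\Delta^kD_iu=0$ on $\cW_i$ for all $k\ge0$. Any polynomial in the $\partial_j$ which is symmetric in $\partial_i,\partial_{i+1}$ is a polynomial in $\Delta$ with tangential coefficients. Therefore $D_ih(\partial)u=0$ on $\cW_i$.
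\end{proof}

\subsection{Bethe functions}
For an entire function $f$ of $Z=(Z_1,\dots,Z_n)$, let $Sf$ be the average, over all permutations of the variables, of
$$
f(Z)\prod_{i<j}\frac{Z_j-Z_i+1}{Z_j-Z_i} .
$$
This is an antisymmetric entire function divided by the Vandermonde determinant, so $Sf$ is entire and symmetric. The map $S$ commutes with multiplication by symmetric functions. Also $S1=1$, since $S1$ is a polynomial of degree zero which tends to $1$ when all differences tend to infinity. Finally,
\begin{equation}\label{kill}
S\big((Z_{i+1}-Z_i-1)f\big)=0\quad\text{if $f$ is symmetric in }Z_i,Z_{i+1},
\end{equation}
because the function being averaged is then antisymmetric in these two variables.

For $z\in\mC^n$, define the Bethe function
$$
u_z(t):=S\big(e^{Z\cdot t}\big)(z).
$$
It is entire in $(z,t)$, with $u_z(0)=1$ and $u_z(t+s\one)=e^{s\sum_jz_j}u_z(t)$. By \eqref{kill}, $D_iu_z=0$ on $\cW_i$. The following fact is well known for the delta Bose gas, cf.\ \cite{EOS}; we include the short proof.

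\begin{lemma}\label{unique}
Let $u\in C^\infty(\mA)$ satisfy $D_iu=0$ on $\cW_i$ for all $i$, and $h(\partial)u=h(z)u$ for all symmetric polynomials $h$. Then $u=u(0)u_z$.
\end{lemma}

\begin{proof}
Let $\cN$ be the span of the polynomials $(Z_{i+1}-Z_i-1)f$ with $f$ symmetric in $Z_i,Z_{i+1}$. We claim that every polynomial $f$ is congruent modulo $\cN$ to a symmetric one. If $s_i$ exchanges $Z_i$ and $Z_{i+1}$, then $f-s_if=(Z_{i+1}-Z_i)\tilde f$, where $\tilde f=s_i\tilde f$ has lower degree. Thus $f-s_if\equiv\tilde f$. So $f$ is congruent to its symmetrization plus terms of lower degree, and the claim follows by induction. By \eqref{kill}, the symmetric polynomial in question is $Sf$.

The functional $f\mapsto(f(\partial)u)(0)$ vanishes on $\cN$, by the last paragraph of the previous proof and because $u$ is an eigenfunction of $\Delta$. Therefore
$$
(f(\partial)u)(0)=u(0)\,(Sf)(z)=u(0)\,(f(\partial)u_z)(0).
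$$
Expanding $\prod_j(\partial_i-\partial_j)=0$ in elementary symmetric polynomials gives $Q(\partial_i)u=0$ for each $i$. So the derivatives of $u$ span a finite-dimensional space, and $u$ is analytic along every segment in the convex set $\mA$. It is thus determined by its derivatives at $0$.
\end{proof}

\begin{lemma}\label{cyclic}
The identity $\partial_1u_z=b\,\omega u_z$ holds on $\mA$ if and only if $z$ is a characteristic $n$-tuple.
\end{lemma}

\begin{proof}
Write $t=(t_1,t')$. For $\zeta\in\mC$, let $y\in\mC^{n-1}$ list the roots of the polynomial $\eta\mapsto(Q(\eta)-Q(\zeta))/(\eta-\zeta)$. Put $E(\zeta,t'):=u_y(t')$, the Bethe function in $n-1$ variables ($E=1$ if $n=1$). A symmetric entire function of $y$ is an entire function of the coefficients of this polynomial. Hence $E$ is entire in $(\zeta,z)$. Moreover, $E(\zeta,0)=1$.

Suppose first that the $z_j$ are distinct. For $\zeta=z_j$, the tuple $y$ is $z$ with $z_j$ removed. Sorting the permutations by the entry in the first, respectively the last, position, we get
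\begin{align*}
u_z(t)&=-\frac1n\sum_j\frac{Q(z_j-1)}{Q'(z_j)}\,e^{z_jt_1}E(z_j,t'),\\
\omega u_z(t)&=\frac1n\sum_j\frac{Q(z_j+1)}{Q'(z_j)}\,e^{z_j(t_1-\tau)}E(z_j,t').
\end{align*}
Thus, with a contour surrounding all the $z_j$,
$$
(\partial_1u_z-b\,\omega u_z)(t)=-\frac1{2\pi\mathrm i\,n}\oint\frac{\zeta Q(\zeta-1)+be^{-\tau\zeta}Q(\zeta+1)}{Q(\zeta)}\,e^{\zeta t_1}E(\zeta,t')\,\dif\zeta .
$$
By continuity this holds for all $z$. If \eqref{TQ} holds, the integral vanishes. Conversely, take $t'=0$ and $t_1\in[0,\tau]$. The integral is then an exponential polynomial in $t_1$, which vanishes identically only if all principal parts of the quotient vanish.
\end{proof}

\subsection{Proof of Theorem \ref{main1}}
\begin{proof}[Proof of (i)]
If $z$ is characteristic, Lemmas \ref{walls} and \ref{cyclic} show that $u_z$ is a nonzero element of $\cS_\Lambda$, where $\Lambda=e^{\tau\sum_jz_j}$.

Conversely, let $\Lambda\ne0$ be an eigenvalue of $\cT$. By Lemma \ref{commute}, the elementary symmetric polynomials in $\partial_1,\dots,\partial_n$ are commuting operators on the finite-dimensional space $\cS_\Lambda$. They have a common eigenvector $u$, and the eigenvalues are the elementary symmetric polynomials of some $z\in\mC^n$. By Lemma \ref{unique}, $u$ is a nonzero multiple of $u_z$. Hence $\Lambda=e^{\tau\sum_jz_j}$, and $z$ is characteristic by Lemma \ref{cyclic}.

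So the nonzero spectrum of the compact operator $\cT$ consists exactly of the numbers $e^{\tau\sum_jz_j}$ with $z$ characteristic. Lemma \ref{radius} now gives \eqref{gn}.
\end{proof}

\begin{proof}[Proof of (ii)]
We use the convexity argument of Yang and Yang \cite{YY}. On the convex set $\Omega:=\{z\in\mR^n:z_1>0,\ z_{j+1}-z_j>1\}$, define
\begin{equation}\label{YY}
\mathcal Y(z):=\sum_j\Big(z_j\log\frac{z_j}b-z_j+\frac\tau2z_j^2\Big)+\sum_{i<j}\vartheta(z_j-z_i),
\end{equation}
where $\vartheta(y):=(y-1)\log(y-1)-(y+1)\log(y+1)$. Since
$$
\frac{\partial\mathcal Y}{\partial z_j}=\log\frac{z_j}b+\tau z_j+\sum_{i\ne j}\log\frac{z_j-z_i-1}{z_j-z_i+1},
$$
the critical points of $\mathcal Y$ are the solutions of \eqref{bethe} in $\Omega$. As $\vartheta''(y)=2/(y^2-1)>0$, the function $\mathcal Y$ is strictly convex. It extends continuously to $\overline\Omega$ and tends to infinity with $|z|$. At a boundary point, its derivative in the direction of any interior point is $-\infty$. So $\mathcal Y$ has exactly one critical point $z$ in $\Omega$, namely its minimizer.

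For this $z$, all factors $(z_j-z_i+1)/(z_j-z_i)$, $i\neq j$, are positive. Hence $u_z$ is bounded above and below by positive constants on $\mA_0$. Since $\cT$ preserves positivity, $\|\cT^m\|=\sup\cT^m1\asymp e^{m\tau\sum_jz_j}$. We conclude by Lemma \ref{radius}.
\end{proof}

\section{Moments of real order}

Here $(a,\sigma)=(\frac12,1)$, $\beta=b>0$ and $T=\tau$. We use the notation of Subsection 3.2.

\subsection{An exchange identity}
Let $B,B'$ be independent standard Brownian motions on $[0,\tau]$, and let $0\le r\le q$. Define
\begin{equation}\label{UV}
\begin{gathered}
A_s:=\int_0^se^{B'_y-B_y}\dif y,\qquad Y:=e^{B'_\tau}+rA_\tau,\qquad\alpha:=\frac{q-r}Y,\\
N:=1+\alpha A,\qquad U:=B+\log N,\qquad V:=B'-\log N .
\end{gathered}
\end{equation}
This is a transformation of the type studied by Donati-Martin, Matsumoto and Yor \cite{DMY}. It plays here the role that the periodic Pitman transform of Corwin, Gu and Sorensen \cite{CGS} plays for periodic polymers, and Lemma \ref{burke} is the corresponding Burke property.

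Put $\tilde A_s:=\int_0^se^{V_y-U_y}\dif y$ and $\gamma:=\dot N/N$, where the dot denotes $\dif/\dif s$. Then
\begin{equation}\label{inv}
\tilde A=\frac AN,\qquad N=\frac1{1-\alpha\tilde A},\qquad\gamma=\frac{\alpha e^{V-U}}{1-\alpha\tilde A}.
\end{equation}
The definition of $\alpha$ gives $N_\tau Y=e^{B'_\tau}+qA_\tau$ and $q-rN_\tau=\alpha e^{B'_\tau}$. Hence
\begin{equation}\label{ends}
Y=e^{V_\tau}+q\tilde A_\tau,\qquad\alpha=qe^{-B'_\tau}-re^{-V_\tau},\qquad\gamma_\tau=qe^{-U_\tau}-re^{-B_\tau}.
\end{equation}
We write $\mE_0$ for the expectation under which $U,V$ are independent standard Brownian motions.

\begin{lemma}\label{burke}
For every measurable $G\ge0$,
$$
\mE\big[\exp(-re^{-B_\tau}-qe^{-B'_\tau})\,G(U,V)\big]=\mE_0\big[\exp(-qe^{-U_\tau}-re^{-V_\tau})\,G(U,V)\big].
$$
\end{lemma}

\begin{proof}
{\bf Step 1.} Let first $\alpha>0$ be a constant, and define $N,U,V$ by the second line of \eqref{UV}. Then \eqref{inv} still holds, and
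$$
\dif U=\dif B+\gamma\,\dif s,\qquad\dif V=\dif B'-\gamma\,\dif s,
$$
where $\gamma$ is an adapted functional of $(U,V)$. Apply Girsanov's theorem up to the first time $\gamma$ reaches a level $j$, and let $j\to\infty$. We find that the law of $(U,V)$ has the density
$$
\exp\Big(\int_0^\tau\gamma\,\dif(U-V)-\int_0^\tau\gamma^2\dif s\Big)1_{\{\alpha\tilde A_\tau<1\}}
$$
with respect to Wiener measure. Under that measure, It\^o's formula gives $\dif\gamma=\gamma\,\dif(V-U)+(\gamma+\gamma^2)\dif s$. Since $\gamma_0=\alpha$ and $\int_0^\tau\gamma\,\dif s=\log N_\tau$, the density equals
\begin{equation}\label{dens}
N_\tau\,e^{\alpha-\gamma_\tau}\,1_{\{\alpha\tilde A_\tau<1\}} .
\end{equation}

\noindent{\bf Step 2.} Fix $r$ and integrate over $q\in(r,\infty)$. For fixed $(B,B')$, we have $q=r+\alpha Y$, so $\dif q=Y\dif\alpha$. For fixed $(U,V)$, we have $Y=N_\tau(e^{V_\tau}+r\tilde A_\tau)$, and so
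$$
q=r+\frac{\alpha\,(e^{V_\tau}+r\tilde A_\tau)}{1-\alpha\tilde A_\tau},\qquad\dif q=N_\tau Y\dif\alpha .
$$
This is a bijection from $(0,1/\tilde A_\tau)$ onto $(r,\infty)$. In particular, $\alpha$, $B$ and $B'$ are functions of $(q,U,V)$. We change variables from $q$ to $\alpha$, use \eqref{dens}, and change back to $q$. For every measurable $H\ge0$, this gives
\begin{align*}
\int_r^\infty\mE\big[H(q,U,V)\big]\dif q
&=\mE_0\int_0^{1/\tilde A_\tau}H(q,U,V)\,e^{\alpha-\gamma_\tau}N_\tau Y\dif\alpha\\
&=\int_r^\infty\mE_0\big[e^{\alpha-\gamma_\tau}H(q,U,V)\big]\dif q .
\end{align*}
Take $H=h(q)\exp(-re^{-B_\tau}-qe^{-B'_\tau})G(U,V)$, with $h\ge0$ arbitrary and $G$ bounded and continuous. By \eqref{ends}, we obtain the assertion for almost every $q$, and then for every $q\ge r$ by continuity. It is an identity between two finite measures, so it extends to measurable $G$.
\end{proof}

\begin{lemma}\label{refactor}
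For $(r,q)=(0,c)$, we have $R_0^BR_c^{B'}=R_c^UR_0^V$.
\end{lemma}

\begin{proof}
By continuity we may assume $c\ne b$. Let $X=(v,f)$. By \eqref{R}, $J:=e^{-B'}R_c^{B'}X$ is the unique absolutely continuous function with
\begin{equation}\label{bvp}
\dot J=(b-c)e^{-B'}f,\qquad bJ(0)-cJ(\tau)=(b-c)v .
\end{equation}
The function $H:=e^{-B}R_0^BR_c^{B'}X$ satisfies $\dot H=b\dot AJ$ and $H(0)=e^{B'_\tau}J(\tau)$. Put $G:=bNJ-\alpha H$, and note that $\alpha=ce^{-B'_\tau}$. Then
$$
\dot G=bN\dot J=b(b-c)e^{-V}f,\qquad G(0)=(b-c)v .
$$
So $G=(b-c)e^{-V}\tilde f$, where $\tilde f:=R_0^VX$. Now $\tilde H:=H/N$ satisfies
\begin{gather*}
\frac{\dif\tilde H}{\dif s}=\frac{\dot A}{N^2}\,G=(b-c)e^{-U}\tilde f,\\
b\tilde H(0)-c\tilde H(\tau)=e^{V_\tau}G(\tau)=(b-c)\tilde f(\tau).
\end{gather*}
This is \eqref{bvp} with $U$ and $\tilde f$ in place of $B'$ and $X$. Hence $R_c^U\tilde f=e^U\tilde H=e^BH$.
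\end{proof}

\subsection{Proof of Theorem \ref{main2}}
For a $p$-homogeneous function $F$ and $c\ge0$, define
$$
K_cF(X):=\mE\big[\exp(-ce^{-B_\tau})\,F(R_c^BX)\big].
$$
By \eqref{Rlow} and the upper bound preceding it, $K_c$ is bounded on $\Lip(\Sigma)$. Moreover, $K_0^2=\cL_p$.

\begin{lemma}[Product formula]\label{product}
For real $p$, let
\begin{equation}\label{kp}
k_p(c):=\mE\big[\exp(-ce^{-B_\tau})\,\psi_p(e^B)\big].
\end{equation}
Then $k_p(0)^2=\rho_p$, and for all $c,\ell\ge0$,
\begin{equation}\label{prod}
k_p(c_+)k_p(c_-)=\mE_0\Big[\exp\Big(-be^{-U_\tau}-ce^{-V_\tau}-\frac\ell Y\Big)\,Y^p\,\psi_p(e^U)\Big],
\end{equation}
where $Y=e^{V_\tau}+b\int_0^\tau e^{V_s-U_s}\dif s$.
\end{lemma}

\begin{proof}
By Lemmas \ref{refactor} and \ref{burke},
\begin{align*}
K_cK_0F(X)&=\mE\big[\exp(-ce^{-B'_\tau})F(R_0^BR_c^{B'}X)\big]\\
&=\mE_0\big[\exp(-ce^{-U_\tau})F(R_c^UR_0^VX)\big]=K_0K_cF(X).
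\end{align*}
So $K_c$ commutes with $\cL_p$. Since $\rho_p$ is a simple eigenvalue, $K_c\psi_p$ is a multiple of $\psi_p$. Evaluating at $\delta$ and using $R_c^B\delta=e^B$, we get $K_c\psi_p=k_p(c)\psi_p$. In particular, $k_p(0)^2=\rho_p$, and
$$
k_p(c_+)k_p(c_-)=\mE\big[\exp(-c_+e^{-B'_\tau}-c_-e^{-B_\tau})\,\psi_p(R_{c_-}^Be^{B'})\big].
$$
Now use \eqref{UV} with $(r,q)=(c_-,b)$. By \eqref{R},
$$
R_{c_-}^Be^{B'}=e^B\big(Y+(b-c_-)A\big)=Ye^U .
$$
By \eqref{ends}, $Y$ has the form stated in the lemma, and $be^{-B'_\tau}=c_-e^{-V_\tau}+(b-c_-)/Y$. By \eqref{cpm}, $c_+c_-=bc$ and $(c_+-b)(b-c_-)=b\ell$. Hence
$$
(c_+-b)e^{-B'_\tau}=(c-c_-)e^{-V_\tau}+\frac\ell Y .
$$
Lemma \ref{burke}, applied to $G=\exp(-(c-c_-)e^{-V_\tau}-\ell/Y)\,Y^p\psi_p(e^U)$, gives \eqref{prod}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main2}]
{\bf Step 1 (existence).} Take $k_p>0$ from \eqref{kp}. By Lemma \ref{PF}, the map $p\mapsto\psi_p(e^B)$ is real analytic with values in $L^2$ of Wiener measure. The linear map $\chi\mapsto\mE[\exp(-ce^{-B_\tau})\chi]$ is bounded from $L^2$ to $\cK$. So $p\mapsto k_p\in\cK$ is real analytic.

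Formula \eqref{prod} exhibits $k_p(c_+)k_p(c_-)$ as a Laplace transform in $\ell$, with $\xi=1/Y$. Applying $\sD^p$ replaces $e^{-\ell/Y}$ by $Y^{-p}$, after which the expectation factorizes:
$$
\sD^p\big[k_p(c_+)k_p(c_-)\big]
=\mE_0\big[\exp(-be^{-U_\tau})\psi_p(e^U)\big]\,\mE_0\big[\exp(-ce^{-V_\tau})\big]=k_p(b)k_0(c).
$$
This is \eqref{closed}. Formula \eqref{greal} follows from Lemma \ref{PF} and $k_p(0)^2=\rho_p$.

\vspace{1mm}
\noindent{\bf Step 2 (uniqueness).} For $p<1$ and $\xi>0$,
$$
\xi^p=1+\frac1{\Gamma(-p)}\int_0^\infty\ell^{-p-1}\big(e^{-\ell\xi}-e^{-\ell}\big)\dif\ell .
$$
For each $\xi$ the integrand has constant sign, so Fubini's theorem applies when we integrate in $\xi$. At $\ell=0$, we have $c_+=b\vee c$ and $c_-=b\wedge c$. Hence any family with the properties in the theorem satisfies, for $|p|<\frac12$,
\begin{equation}\label{rec}
k_p(c)=k_0(c)-\frac{\cB_{p,c}(k_p,k_p)}{k_p(b)},
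\end{equation}
where
$$
\cB_{p,c}(k,h):=\frac1{\Gamma(-p)}\int_0^\infty\ell^{-p-1}\big(k(c_+)h(c_-)-e^{-\ell}k(b\vee c)h(b\wedge c)\big)\dif\ell .
$$
For fixed $c$, the bracket is bounded by $C\|k\|_\cK\|h\|_\cK\min(\sqrt\ell,1/\ell)$, because $c_\pm$ are $\frac12$-H\"older in $\ell$ near $0$ and $c_+\ge\ell/2$. So $\cB_{p,c}$ is a bounded bilinear form on $\cK$, holomorphic in $|p|<\frac12$. It vanishes at $p=0$.

By \eqref{rec}, the member of the family at $p=0$ is therefore the given function $k_0$. For $j\ge1$, the coefficient of $p^j$ on the right of \eqref{rec} involves only the Taylor coefficients of $k_p$ of order less than $j$. Thus all Taylor coefficients at $0$ are determined, and a real analytic map on $\mR$ is determined by them.
\end{proof}

\begin{remark}
By \eqref{prod}, $k_p(c_+)k_p(c_-)$ is completely monotone in $c_++c_-$ for fixed $c_+c_-$, in the range $c_-\le b\le c_+$. This is the property which, required on the full range, defines Bondesson's hyperbolically completely monotone functions \cite{Bo}.
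\end{remark}

\subsection{Proof of Corollary \ref{cor}}
\begin{proof}
The limit \eqref{greal} is finite and differentiable on all of $\mR$. Under this condition, the G\"artner--Ellis theorem \cite[Theorem 2.3.6]{DZ} gives the large deviation principle with the Legendre transform as rate function.

By Lemma \ref{PF} and analytic perturbation at $p=0$, there is $\theta<1$ such that
$$
\mE|X_{2m}|^p=|X_0|^p\,(\cL_p^m1)(\widehat{X_0})=e^{2m\tau g(p)}\big(1+O(|p|)+O(\theta^m)\big)
$$
for complex $p$ near $0$. Taking $p=\mathrm iy/\sqrt{2m\tau}$ with $y$ real, and using \eqref{interp}, we obtain the central limit theorem.

It remains to prove \eqref{cum}. For $c=0$, we have $c_+=b+\ell$ and $c_-=0$. In view of \eqref{kp}, equation \eqref{closed} then reads
$$
k_p(0)\,\mE_*\big[e^{-pV_\tau}\psi_p(e^V)\big]=\mE_*\big[\psi_p(e^V)\big].
$$
Next take $\ell=0$ in \eqref{prod}. Uniqueness of Laplace transforms in $c$ gives
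$$
\mE_*\big[\psi_p(e^U)\big]\;\mE_*\big[\psi_p(e^V)\mid V_\tau\big]=\mE_*\big[Y^p\psi_p(e^U)\mid V_\tau\big].
$$
Together these show that $k_p(0)^{-1}$ is the mean of $e^{-pV_\tau}$ under the probability measure whose density with respect to $\mE_*$ is proportional to $Y^p\psi_p(e^U)$. Since $\psi_0=1$, we have
$$
Y^p\psi_p(e^U)=1+p\big(\log Y+\chi(U)\big)+O(p^2)\quad\text{in }L^2,
$$
for some functional $\chi$ of $U$ alone. As $U$ and $V$ are independent,
$$
\log k_p(0)=p\,\mE_*V_\tau+p^2\Big(\Cov_*(V_\tau,\log Y)-\frac12\Var_*V_\tau\Big)+O(p^3).
$$
By \eqref{greal}, this is \eqref{cum}.
\end{proof}

\end{document}
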